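# A short proof that the first player wins INFLUENCE on segments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duchêne, Gonzalez, Parreau, Rémila and Solal proved that the first player wins the scoring game INFLUENCE on every alternately coloured path, by at most five points, and they determined the possible scores. We give a short proof of their full theorem directly from the rules. The score can be computed from the captures alone, or from the numbers of moves alone. A greedy strategy controls the captures, and a mirror strategy on an auxiliary cycle controls the moves. The same mirror also proves one of their conjectures.

## 1. Introduction

A *segment* is a path $G$ on $n\ge2$ vertices, coloured alternately black and white, with every edge directed from black to white. Let $B$ and $W$ be the colour classes, and put
$$d=|B|-|W|\in\{-1,0,1\}.$$

On a segment, the rules of INFLUENCE [1, §2.1] are as follows. Left (black) and Right (white) take turns. The player to move *chooses* a remaining vertex of their own colour and *captures* its remaining neighbours. The chosen and captured vertices are removed, and each earns that player one point. A player with no vertex left waits, and the game ends when the graph is empty. In particular, an isolated vertex stays until its owner chooses it.

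The *score* is Left's total minus Right's total. Its value under optimal play is $Ls(G)$ if Left starts, and $Rs(G)$ if Right starts. The main theorem of [1] is the following.

**Theorem 1** ([1, Theorem 20]). *Let $G$ be a segment.*

1. *If $d=0$, then $Ls(G)\in\{2,4\}$ and $Rs(G)\in\{-2,-4\}$.*
2. *If $d=-1$, then $Ls(G)\in\{1,3\}$ and $Rs(G)\in\{-1,-3,-5\}$. If moreover $|B|$ is odd, then $Ls(G)=3$.*
3. *If $d=1$, then $Ls(G)\in\{1,3,5\}$ and $Rs(G)\in\{-1,-3\}$. If moreover $|B|$ is even, then $Rs(G)=-3$.*

**Previous work.** The only earlier proof I know is the original one. It uses:

- the theorem that INFLUENCE has no zugzwang, which places the game in Milnor's theory of sums [3] (Lemmas 9–11 and Corollaries 12–15 of [1]);
- a simultaneous induction over three classes of unions of segments, with a case analysis of the possible moves (Proposition 19);
- a lemma transferring strategies from a subgraph (Lemma 22);
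- a five-part lemma on sums of two segments (Lemma 23);
- separate checks of small segments.

Duchêne, Oijid and Parreau [2] later refined the results on unions of segments using mean and temperature. They also gave drawing strategies for symmetric bipartite graphs, and noted the analogy with partizan Node-Kayles.

**What is new.** We prove Theorem 1 from one counting identity and one explicit strategy for each player. The proof uses none of the ingredients listed above, and no other outside result. As a by-product, Section 6 proves Conjecture 26 of [1]: if $d=-1$ and $n\equiv1\pmod 4$, then $Ls(G)=1$.

Mirror strategies are classical [4], and the idea of opening near the middle of a segment and then copying is already in [1]. The new points are to count moves instead of points, and to mirror on a cycle containing the segment. Together these allow one strategy to cover every length and colouring. For the upper bound, a tie-breaking rule replaces the induction over unions of segments.

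## 2. Two formulas for the score

Consider a finished play with score $s$. Let $m_L,m_R$ be the numbers of vertices chosen by Left and Right, that is, their numbers of moves. Let $c_L,c_R$ be the numbers of vertices they captured.

Every black vertex is either chosen by Left or captured by Right, so $|B|=m_L+c_R$. Likewise $|W|=m_R+c_L$. Therefore
$$d=(m_L-m_R)-(c_L-c_R),\qquad\text{while}\qquad s=(m_L-m_R)+(c_L-c_R).$$
It follows that
$$s\;=\;2(c_L-c_R)+d\;=\;2(m_L-m_R)-d. \tag{1}$$

## 3. The upper bound: Right plays greedily

**Lemma 2.** *If Left starts, Right can ensure that $c_L-c_R\le2$.*

*Proof.* Number the vertices by consecutive integers so that Left's opening move is at $0$. The black vertices are then the even ones. Right follows this rule:

> Choose a vertex that captures as many vertices as possible and, among those, one farthest from $0$.

The opening captures at most two vertices. It therefore suffices to show that every later move of Left captures no more vertices than Right did on the turn just before it, where waiting counts as capturing none.

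Suppose Left is about to choose $x$. By symmetry, assume $x>0$. If $x$ has no remaining neighbour, there is nothing to prove. If it has exactly one, then Right could have chosen that neighbour and captured $x$, so he captured at least one vertex.

Suppose $x$ has two remaining neighbours. Then $x\ge4$, because the opening removed vertex $1$. We claim that $x-2$ also remains. Since $x-1$ remains, neither $x-1$ nor $x-2$ has been chosen. So $x-2$ can only have been removed by Right choosing $x-3$. But at that moment $x-1$ would have captured two vertices, and it is farther from $0$ than $x-3$. This contradicts Right's rule and proves the claim.

Thus on his last turn Right could have captured two vertices by choosing $x-1$, and so he did capture two. ∎

## 4. The lower bound: Left mirrors on a cycle

Let $t$ be the odd integer with $n<2t\le n+4$. Since $n\ge 2$, we have $t\ge3$. Close $G$ into an alternately coloured cycle of length $2t$ by inserting $2t-n$ new vertices between its ends. Call these vertices the *gap*. The game is still played on $G$. As the gap is nonempty, two vertices of $G$ are adjacent on the cycle exactly when they are adjacent in $G$.

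Write $u\sim v$ for adjacency on the cycle, and $\bar v$ for the vertex diametrically opposite $v$. Since $t$ is odd, $v$ and $\bar v$ have different colours. Since $t\ge3$, they are not adjacent. Also,
$$\bar u\sim v\iff u\sim\bar v. \tag{2}$$

Fix a white vertex $w$ that is *adjacent to every black vertex of the gap*, as follows. Call $G$ *exceptional* if the gap is a single black vertex. This happens exactly when $d=-1$ and $n\equiv1\pmod4$. In that case, let $w$ be an end of $G$. Otherwise $w$ can be taken inside the gap, which up to reversal is one of
$$\underline{\circ}\;,\qquad {\bullet}\,\underline{\circ}\;,\qquad {\circ}\,{\bullet}\,\underline{\circ}\;,\qquad {\bullet}\,\underline{\circ}\,{\bullet}\;,\qquad {\circ}\,{\bullet}\,\underline{\circ}\,{\bullet}\;,$$
with $w$ underlined.

**Lemma 3.** *If Left starts, she can ensure that $m_L-m_R\ge1$ when $G$ is not exceptional, and that $m_L-m_R\ge0$ when it is.*

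*Proof.* Left imagines that Right has opened with $y_0=w$. This imaginary move removes nothing. Let $y_1,y_2,\dots$ be his actual choices. Left follows this rule:

> Answer $y_i$ by choosing $\bar y_i$.

In particular, she opens with $\bar w$. If she has already chosen $\bar y_i$, or if Right had to wait, she makes an arbitrary move if she has one.

We check by induction on $i$ that, just after the move $y_i$, the black vertex $\bar y_i$ is either available or already chosen by Left.

The vertex $\bar y_i$ is not adjacent to $y_i$. Nor is it adjacent to any $y_j$ with $j<i$. Otherwise, by (2), $y_i$ would be adjacent to $\bar y_j$, which Left chose earlier, and Right could not have chosen $y_i$. So $\bar y_i$ is adjacent to none of $y_0,\dots,y_i$. As it is not adjacent to $y_0=w$, it lies outside the gap. As it is not adjacent to any of $y_1,\dots,y_i$, it has not been captured. This completes the induction.

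By the end of the game, Left has therefore chosen the opposite of every vertex in $\{w,y_1,\dots,y_{m_R}\}$. This set has at least $m_R$ elements, and it has $m_R+1$ when $w$ is in the gap. ∎

For example, let $G$ have vertices $1,\dots,8$, with the even ones black. The gap is $\{9,10\}$ and $w=9$. Left opens at $4$, and then answers $1$ with $6$ and $7$ with $2$.

## 5. Proof of Theorem 1

By (1), we have $Ls(G)\equiv d\pmod2$. Substituting Lemmas 2 and 3 into (1) gives
$$2-d\;\le\; Ls(G)\;\le\;4+d,$$
except that for exceptional $G$ the lower bound is $-d=1$.

For $d=0$ this yields $Ls(G)\in\{2,4\}$, and for $d=1$ it yields $Ls(G)\in\{1,3,5\}$. For $d=-1$ it yields $Ls(G)\in\{1,3\}$. If $d=-1$ and $|B|$ is odd, then $n=2|B|+1\equiv3\pmod4$, so $G$ is not exceptional and both bounds equal $3$.

Finally, let $G'$ be the segment obtained by exchanging the colours and reversing the arcs. This exchanges the players and negates $d$, so $Rs(G)=-Ls(G')$. All the statements about $Rs$ follow. For the last one, note that if $d=1$ and $|B|$ is even, then $G'$ has an odd number $|B|-1$ of black vertices. ∎

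## 6. A by-product

The following statement is Conjecture 26 of [1]. It is not needed for Theorem 1.

**Theorem 4.** *If $G$ is a segment with $d=-1$ and $n\equiv1\pmod4$, then $Ls(G)=1$.*

*Proof.* The gap is a single black vertex, so the opposite of every black vertex lies in $G$. Right answers each choice $x$ of Left by $\bar x$.

This answer is always available. Right has not chosen $\bar x$ before, since his earlier choices were opposites of other vertices. It was not captured by $x$, since $\bar x\not\sim x$. It was not captured by an earlier choice $x'$ of Left either: by (2), $\bar x\sim x'$ would make $x$ adjacent to Right's answer to $x'$, and Left could not have chosen $x$.

Hence $m_R=m_L$, and (1) gives $s=1$. So $Ls(G)\le1$, and Theorem 1 gives equality. ∎

Thus $Ls(G)$ is determined for every segment with two white ends: it is $1$ if $n\equiv1\pmod 4$, and $3$ if $n\equiv3\pmod4$.

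**Remark.** As observed in [1], every value listed in Theorem 1 occurs. By colour symmetry it suffices to check $Ls$, and the case $d=-1$ has just been settled. If $n\in\{2,4\}$, or if $d=1$ and $n\in\{3,5\}$, Left can capture all the white vertices with her opening move, and she scores $n$. If $d=1$ and the vertices are $1,\dots,7$, then up to symmetry Left opens at $1$ or $3$. Right replies at $6$, which gives $c_L=c_R=2$ and score $1$.

## References

[1] E. Duchêne, S. Gonzalez, A. Parreau, E. Rémila and P. Solal, *INFLUENCE: a partizan scoring game on graphs*, arXiv:2005.12818 (2020). Statement numbers refer to the arXiv version.

[2] E. Duchêne, N. Oijid and A. Parreau, *Bipartite instances of INFLUENCE*, arXiv:2206.06118 (2022).

[3] J. Milnor, *Sums of positional games*, in Contributions to the Theory of Games II, Annals of Mathematics Studies 28, Princeton University Press, 1953, 291–301.

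[4] E. R. Berlekamp, J. H. Conway and R. K. Guy, *Winning Ways for Your Mathematical Plays*, Academic Press, 1982.
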